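# Coloured Kac–Moody algebras of rank at least two are quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouayad proved that a colouring defines a formal deformation of $U(\mathfrak{sl}_2)$ if and only if it is regular. We solve the corresponding problem for every indecomposable generalised Cartan matrix of rank at least two, symmetrisable or not. Up to rescaling by constants, the colourings that give deformations depend on at most two parameters, and we list them. This determines exactly when the deformation property predicted by Bouayad's GQE conjecture holds. More generally, we classify all formal deformations of $U(\mathfrak g)$ that preserve the weight relations, the relations $[E_i,F_j]=0$ for $i\ne j$, and the rank-one Levi subalgebras. Each is a Drinfeld–Jimbo algebra with modified generators. Neither a coproduct nor $\mathfrak h$-triviality is assumed.

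## 1. Introduction

Let $K$ be a field of characteristic zero, $R=K[[h]]$ and $\mathbb N=\{0,1,\dots\}$. Put
$$[x]_t=\frac{\sinh(x\sqrt t)}{\sinh\sqrt t}=x+\frac t6(x^3-x)+\cdots\in\mathbb Q[x][[t]].$$
This is the $q$-number with $q=e^{\sqrt t}$.

### 1.1. Previous results

A *colouring* [B1] is a family $\psi^k(n)\in R$, for $k\ge1$ and $n\in\mathbb Z$, such that $\psi^k(n)\equiv k(n-k+1)\bmod h$ and
$$\psi^{n+1}(n)=0,\qquad \psi^{n+k+1}(n)=\psi^k(-n-2)\qquad(n\ge0).$$
It is *regular* if $\psi^k(n)\in K[k,n][[h]]$. A colouring deforms the Verma module of highest weight $n$ by $Fw_k=w_{k+1}$ and $Ew_k=\psi^k(n)w_{k-1}$. The algebra $U_h(\psi)$ is defined by the relations that hold on all these modules.

The main theorem of [B1] says that $U_h(\psi)$ is a formal deformation of $U(\mathfrak{sl}_2)$ if and only if $\psi$ is regular. In that case $U_h(\psi)$ is presented by the weight relations and one *defining relation*
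$$EF=\sum_{a\ge0}F^aE^a\xi_a(H),$$
where $\xi_a\in K[H][[h]]$ tends to $0$ and $(\xi_a)\equiv(H,1,0,0,\dots)\bmod h$. Bouayad also proves that regular colourings classify the $\mathfrak h$-trivial deformations.

The best higher-rank results I know of are in Bouayad's thesis [B2]. It shows that Kac–Moody algebras *without Serre relations* can be deformed along colourings. It then formulates the *GQE conjecture*: every representation in $\mathcal O^{\rm int}$ deforms to a representation of the associated generalised quantum enveloping algebra. The standard quantum colouring has this property, and several higher-rank results of [B2] are conditional on the conjecture. The comparison and uniqueness theorems of [EK, ATL] concern a different question, since they use a coproduct or a monoidal structure.

### 1.2. New results

Let $C=(a_{ij})_{i,j\in I}$ be an indecomposable generalised Cartan matrix with $2\le |I|<\infty$. Let $\mathfrak h$ be a finite-dimensional $K$-vector space with linearly independent $H_i\in\mathfrak h$ and linearly independent $\alpha_i\in\mathfrak h^*$ such that $\alpha_j(H_i)=a_{ij}$. Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be the Lie algebra generated by $\mathfrak h,e_i,f_i$ with the Chevalley–Serre relations. Write $L(\lambda)$ for its irreducible module of highest weight $\lambda$.

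Following [B2], we leave undeformed the relations
$$[x,x']=0,\quad [x,E_i]=\alpha_i(x)E_i,\quad [x,F_i]=-\alpha_i(x)F_i,\quad [E_i,F_j]=0\ \ (i\ne j),\tag{1}$$
where $x,x'\in\mathfrak h$. Let $\mathcal U$ be the $K$-algebra they define. Put $\mathcal P=K[\mathfrak h^*][[h]]=\mathrm{Sym}(\mathfrak h)[[h]]$.

A *datum* is a family $\xi=(\xi_{i,a})_{i\in I,\,a\ge0}$ in $\mathcal P$ with $\xi_{i,a}\to0$ as $a\to\infty$ and $(\xi_{i,a})_a\equiv(H_i,1,0,0,\dots)\bmod h$.

A *Chevalley deformation with datum $\xi$* is a topologically free $R$-algebra $A$ with $A/hA=U(\mathfrak g)$, together with a linear lift of $\mathfrak h$ and lifts $E_i,F_i$ of $e_i,f_i$, satisfying (1) and
$$E_iF_i=\sum_{a\ge0}F_i^aE_i^a\,\xi_{i,a}\qquad(i\in I).\tag{2}$$
Relation (2) expresses that $E_i,F_i,\mathfrak h$ generate a deformation of the corresponding Levi subalgebra of $U(\mathfrak g)$. Nothing is assumed about the form of the deformed Serre relations.

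A family $\psi=(\psi_i)_{i\in I}$ of regular colourings gives a datum $\xi^\psi$, with $\xi^\psi_{i,a}\in K[H_i][[h]]$, through the defining relations of the algebras $U_h(\psi_i)$. For dominant integral $\lambda$, a *$\psi$-deformation* of $L(\lambda)$ is a weight module $V=\bigoplus_{\nu\in\mathfrak h^*}V_\nu$ such that:

- each $V_\nu$ is free of finite rank over $R$;
- (1) and (2) hold for $\xi^\psi$;
- $V/hV\cong L(\lambda)$.

Let $U_h(\mathfrak g,\psi)$ be the quotient of $\mathcal U[[h]]$ by the annihilator of the $h$-adic completions of all these modules.

**Theorem A.** *For a family $\psi$ of regular colourings, the following are equivalent.*

(a) *$L(\lambda)$ has a $\psi$-deformation for every dominant integral $\lambda$.*

(b) *This holds for a Zariski dense set of dominant integral $\lambda$.*

(c) *There is a Chevalley deformation with datum $\xi^\psi$.*

(d) *There are $c_i\in1+hR$ and $s_i,t_i\in hR$ such that*
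$$\psi_i^k(n)=c_i\,e^{s_i(n-2k+1)}\,[k]_{t_i}[n-k+1]_{t_i},\tag{3}$$
*and $a_{ij}s_i+a_{ji}s_j=0$ and $a_{ij}^2t_i=a_{ji}^2t_j$ for all $i\ne j$.*

*If $C$ is symmetrisable, they are also equivalent to:*

(e) *$U_h(\mathfrak g,\psi)$, with its generators, is a formal deformation of $U(\mathfrak g)$.*

If $d_ia_{ij}=d_ja_{ji}$ with $d_i>0$, the conditions in (d) say that $t_i=d_i^2t$ and $s_i=\pm d_is$, with signs alternating along edges. So $s=0$ unless the Dynkin diagram is bipartite. If $C$ is not symmetrisable, all $s_i$ and $t_i$ vanish.

The conventions of [B2] differ from those of [B1]. I take the GQE conjecture to mean that (a) holds for every family of regular colourings. In this form it fails for every $C$ considered here, and Theorem A gives its exact range of validity.

For the general classification, let $\mathcal Z\subset\mathcal P$ consist of the functions invariant under translation by every $\alpha_i$. Put
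$$(\nabla_i g)(\nu)=g(\nu+\alpha_i/2)-g(\nu-\alpha_i/2).$$
For $\mathbf t=(t_i)$ in $h\mathcal Z$, let $U_{\mathbf t}$ be the Drinfeld–Jimbo algebra with these central parameters. It is the quotient of $\mathcal U[[h]]$ by the closed ideal of the relations $[E_i,F_i]=[H_i]_{t_i}$ and
$$\Sigma_{ij}(X):=\sum_{l=0}^{1-a_{ij}}(-1)^l\begin{bmatrix}1-a_{ij}\\ l\end{bmatrix}_{t_i}X_i^{1-a_{ij}-l}X_jX_i^l=0\qquad(i\neq j,\ X=E,F).$$

**Theorem B.** *A datum $\xi$ belongs to a Chevalley deformation if and only if*
$$\xi_{i,0}=e^{\gamma_i-\gamma_i(\,\cdot\,-\alpha_i)}\,[H_i+b_i]_{t_i},\qquad \xi_{i,1}=e^{-\nabla_i^2\gamma_i},\qquad \xi_{i,a}=0\ \ (a\ge2)\tag{4}$$
*for some $\gamma_i\in h\mathcal P$ and $b_i,t_i\in h\mathcal Z$ satisfying*
$$a_{ij}^2t_i=a_{ji}^2t_j,\qquad \nabla_i\nabla_j(\gamma_i+\gamma_j)=0\qquad(i\ne j).\tag{5}$$
*The deformation is then unique up to an isomorphism preserving the generators. It is obtained from some $U_{\mathbf t}$ by multiplying the $E_i,F_i$ by elements of $1+h\mathcal P$ and shifting $\mathfrak h$ by central elements of $h\mathcal Z$.*

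Rescaling generators by Cartan exponentials is familiar from multiparameter quantum groups [R, GG]. The new assertion is that there are no other deformations.

The proof restricts modules to one rank-one subalgebra. Relations (1) then confine the diagonal entries of $E_jF_j$ and $F_jE_j$ to two spaces of functions of rank $1-a_{ij}$. Relation (2) forces these spaces to be proportional, and a degree computation shows that this happens only for $q$-numbers.

## 2. Strings

Fix a datum $\xi$. A *module* is a direct sum of weight spaces, each free of finite rank over $R$, on which (1) and (2) hold and the $E_i$ are locally nilpotent. Weights lie in $\mathfrak h^*$ unless stated otherwise.

Fix $i$ and abbreviate $E_i,F_i,H_i,\alpha_i$ to $E,F,H,\alpha$. Put $B=\mathrm{Sym}(\ker\alpha)$. Then $\mathcal P=B[H][[h]]$, and $B[[h]]$ consists of the $\alpha$-invariant functions. We often use that a polynomial invariant under a nonzero translation is invariant under all its multiples.

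Elements of $\mathcal P_k:=K[\mathfrak h^*][k][[h]]$ are written as functions of $(k,\Lambda)$, and we set
$$N=\Lambda(H),\qquad z=N+1,\qquad \nu=\Lambda-k\alpha,\qquad \mu=\nu(H)=N-2k.$$

There is a unique $\psi=\psi_i\in\mathcal P_k$ with $\psi(0,\Lambda)=0$ and
$$\psi(k+1,\Lambda)=\sum_{a\ge0}\xi_{i,a}(\nu)\prod_{l=0}^{a-1}\psi(k-l,\Lambda).\tag{6}$$
Indeed, at each order in $h$, (6) prescribes the difference $\psi(k+1,\Lambda)-\psi(k,\Lambda)$ as a polynomial determined by lower orders. We have $\psi\equiv k(N-k+1)\bmod h$. If $w$ has weight $\Lambda$ and $Ew=0$, induction gives
$$EF^kw=\psi(k,\Lambda)F^{k-1}w.$$
Conversely, (6) at $k=0,1,2,\dots$ determines the $\xi_{i,a}$ from $\psi_i$, since $\mathcal P$ is a domain.

Call $\xi$ *normalised* if $\psi_i(\Lambda(H_i)+1,\Lambda)=0$ identically for every $i$. Assume this for the rest of the section. Then $\psi/(k(N-k+1))\in1+h\mathcal P_k$. Summing its logarithm over $k$ gives $G\in1+h\mathcal P_k$ with
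$$G(0,\Lambda)=1,\qquad \psi(k,\Lambda)=k(N-k+1)\frac{G(k,\Lambda)}{G(k-1,\Lambda)}.$$
For $\Lambda\in\mathfrak h^*$ with $N\in\mathbb N$, the *string* $W(\Lambda)$ has basis $w_0,\dots,w_N$. The vector $w_k$ has weight $\Lambda-k\alpha$, and $Fw_k=w_{k+1}$, $Ew_k=\psi(k,\Lambda)w_{k-1}$. Vectors with out-of-range indices are zero.

**Lemma 1.** *In a module, a finite sum of weight spaces stable under $E$ and $F$ is a direct sum of strings.*

*Proof.* Its reduction modulo $h$ is a finite-dimensional $\mathfrak{sl}_2$-module. For $N\ge0$, the map $E:V_\Lambda\to V_{\Lambda+\alpha}$ is surjective modulo $h$, hence split surjective. Its kernel therefore reduces onto the classical kernel.

Choose a basis of each such kernel. By Nakayama's lemma, the vectors $F^kw$, with $w$ in these bases and $0\le k\le N$, form a basis. Normalisation gives $EF^{N+1}w=0$. Since $E$ is injective in negative $H$-weights, $F^{N+1}w=0$. ∎

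Let $\beta\in\mathfrak h^*$ with $m=-\beta(H)\in\mathbb N$. For $0\le p\le m$ define
$$P_p^0(k)=\prod_{l=0}^{p-1}(k-l)\prod_{l=1}^{m-p}(N-k+l),$$
$$P_p^\beta(k,\Lambda)=\frac{P_p^0(k)\,G(k,\Lambda)}{G(k-p,\Lambda-\beta-p\alpha)},\qquad Q_p^\beta(k,\Lambda)=P_p^\beta(k+p,\Lambda+\beta+p\alpha).\tag{7}$$
These elements of $\mathcal P_k$ reduce to $P^0_p(k)$ and $Q_p^0(k):=P^0_{m-p}(N-k)$. Directly from the definition,
$$(k-p)(N+m-p-k+1)P_p^0(k)=k(N-k+1)P_p^0(k-1).\tag{8}$$

**Lemma 2.** *Let $Y:W(\Lambda)\to W(\Lambda')$ be a nonzero map of weight $-\beta$ commuting with $E$. Let $Y':W(\Lambda')\to W(\Lambda)$ be a map of weight $\beta$ commuting with $F$. Then $\Lambda'=\Lambda-\beta-p\alpha$ with $0\le p\le m$, and there is $c\in R$ such that*
$$Y'Yw_k=c\,P_p^\beta(k,\Lambda)w_k,\qquad YY'w'_k=c\,Q_p^\beta(k,\Lambda')w'_k .$$

*Proof.* Comparing weights gives $\Lambda'=\Lambda-\beta-p\alpha$ with $p\in\mathbb Z$. Let $G$ act diagonally on each string, by $G(k,\Lambda)$ and $G(k,\Lambda')$ respectively. Then $(GEG^{-1},F,H)$ is the classical action of $\mathfrak{sl}_2$, extended to $R$.

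In the corresponding Hom spaces, $GYG^{-1}$ is a highest weight vector of weight $m$, and $Y'$ is zero or a lowest weight vector of weight $-m$. By the Clebsch–Gordan rule, $0\le p\le\min(m,N)$, and both spaces of such vectors have rank one. Their generators are
$$w_k\mapsto P_p^0(k)w'_{k-p}\qquad\text{and}\qquad w'_k\mapsto w_{k+p}.$$
The first commutes with the classical raising operator by (8). The second commutes with $F$ because $p\le m$. Composing proves the lemma. ∎

## 3. Normalisation and test modules

An *$i$-test module* of highest weight $\lambda\in\mathfrak h^*$ is a module whose reduction is a highest weight $\mathfrak g$-module of highest weight $\lambda$ on which $f_i$ is locally nilpotent. For $j\ne i$, its *layers*
$$V_r=\bigoplus_{l\ge0}V_{\lambda-r\alpha_j-l\alpha_i}$$
have finite rank, because their $H_i$-weights are bounded above and symmetric about $0$.

Call $\xi$ *testable* if it is normalised and, for each $i$, there are $i$-test modules for a Zariski dense set of $\lambda$.

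For a linear map $b:\mathfrak h\to h\mathcal Z$, the *shift* $x\mapsto x+b(x)$ extends to an automorphism $\sigma$ of $\mathcal P$. It commutes with translations along the roots. Shifting the lift of $\mathfrak h$ in a Chevalley deformation gives another Chevalley deformation, in which $\xi$ and $\psi_i$ are replaced by $\sigma^{-1}\xi$ and $\sigma^{-1}\psi_i$. Shifts preserve the class of data (4)–(5), and every datum in that class can be shifted to one with all $b_i=0$.

**Proposition 3.** *The datum of a Chevalley deformation $A$ becomes testable after a shift. If it is normalised, it is already testable.*

*Proof.* **Verma modules.** Let $\lambda\in\mathfrak h^*\otimes R$. Choose words $\mathbf f$ in the $F_l$ and $\mathbf e$ in the $E_l$ lifting bases of $U(\mathfrak n_-)$ and $U(\mathfrak n_+)$. Let $\mathbf p$ run over the monomials in the $x-\lambda(x)$, for $x$ in a basis of $\mathfrak h$. The products $\mathbf{fep}$ form a topological basis of $A$.

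Let $J$ be the closed span of those with $(\mathbf e,\mathbf p)\ne(1,1)$. Let $J'\supset J$ be the closed left ideal generated by the $E_l$ and the $x-\lambda(x)$. Then $J$ contains $A(x-\lambda(x))$ and every element of positive weight.

Write $\mathbf pE_l=E_l\mathbf p'$ with $\mathbf p'\in\mathcal P$. Write $\mathbf eE_l=\sum_{\mathbf e'\ne1}c_{\mathbf e'}\mathbf e'+ha$, with $a$ of positive weight. This shows that $\mathbf{fep}E_l\in J+hJ'$. By induction $J'\subset J+h^rA$ for all $r$, so $J'=J$. Hence the sum $M(\lambda)$ of the weight spaces of $A/J'$ has basis $(\mathbf fv)$, where $v$ is the class of $1$. It reduces to a Verma module.

**Parabolic quotients.** Suppose $\psi_i(n+1,\lambda)=0$ with $n\in\mathbb N$. All $E_l$ kill $F_i^{n+1}v$, so we obtain a map $M(\lambda-(n+1)\alpha_i)\to M(\lambda)$. It is injective modulo $h$. Its cokernel $V$ therefore has free weight spaces. It reduces to a parabolic Verma module, on which $f_i$ is locally nilpotent.

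If $\xi$ is normalised, this gives $i$-test modules for all $\lambda\in\mathfrak h^*$ with $\lambda(H_i)\in\mathbb N$. This proves the second assertion.

**The shift.** We have $\psi_i(n+1,\cdot)/(n+1)\equiv H-n\bmod h$ in $B[n,H][[h]]$. By Hensel's lemma this element is a unit times $H-n+b(n,\cdot)$, for some $b\in hB[n][[h]]$.

Choose $n\ge1$ and any $K$-valued $\lambda|_{\ker\alpha}$. Set $\lambda(H)=n-b(n,\lambda)$ and form $V$ as above. Let $j\ne i$ and $m=-a_{ij}$. By the PBW theorem, the layer $V_1$ reduces to the tensor product of the irreducible $\mathfrak{sl}_2$-modules of highest weights $m$ and $n$.

Let $0\le p\le\min(m,1)$. As in Lemma 1, there is a vector $w\ne0$ of weight $\Lambda'=\lambda-\alpha_j-p\alpha$ with $Ew=0$. Take $k$ minimal with $F^kw=0$. Then $\psi_i(k,\Lambda')=0$, and reduction modulo $h$ gives $k=n+m-2p+1$. Consequently
$$b(n+m-2p,\lambda-\alpha_j)=b(n,\lambda).$$
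By density this holds identically.

Taking $j$ adjacent to $i$ and $p=0,1$ shows that $b$ is independent of $n$. Taking any $j\neq i$ and $p=0$ then shows that $b=:b_i\in h\mathcal Z$. Any shift with $H_i\mapsto H_i+b_i$ for all $i$ normalises the datum. ∎

## 4. Constraints from two vertices

In Sections 4 and 5, $\xi$ is testable. Fix $i\ne j$ and put $m=-a_{ij}$, $m'=-a_{ji}$, $P_p=P_p^{\alpha_j}$ and $Q_p=Q_p^{\alpha_j}$.

Let $\mathbb F=K(\mathfrak h^*)$ be the field of rational functions of $\Lambda$. Let $\Pi\subset\mathbb F[k]=\mathbb F[\mu]$ be the space of polynomials of degree at most $m$. Inside $\mathbb F[k][[h]]$ define
$$S=\sum_{p=0}^m\mathbb F[[h]]P_p,\qquad T=\sum_{p=0}^m\mathbb F[[h]]Q_p.$$
The matrix $(P^0_p(l))_{0\le l,p\le m}$ is triangular and invertible. So the $P_p^0$ form a basis of $\Pi$, and so do the $Q_p^0$. In particular:

$(*)$ *The lowest nonzero $h$-coefficient of a nonzero element of $S$ has degree at most $m$ in $k$.*

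Define operators on $\mathbb F[\mu]$ by
$$(D_\pm v)(\mu)=\bigl(z^2-(\mu\pm1)^2\bigr)v(\mu\pm2)+\bigl(\mu\pm(m+1)\bigr)^2v(\mu).$$
Multiplying (8) by $4$, and then applying $\mu\mapsto-\mu$, gives
$$D_+P_p^0=(z+m-2p)^2P_p^0,\qquad D_-Q_p^0=(z-m+2p)^2Q_p^0.\tag{9}$$
Thus $D_\pm$ preserve $\Pi$. Moreover $D_+\mu^d=2(m-d)\mu^{d+1}+\text{lower terms}$, so $1$ is a cyclic vector for $D_+$ on $\Pi$. Hence all coefficients of $1$ in the eigenbasis $(P_p^0)$ are nonzero.

**Proposition 4.**

(i) $\xi_{j,0}(\nu)\in S$.

(ii) *If $m\ge1$, then $\xi_{j,1}(\nu)\,T=S$.*

(iii) *If $m\ge1$, then $\xi_{j,a}=0$ for all $a\ge2$.*

*Proof.* For a function $g$ of $k$, let $\mathrm{Det}(g)$ be the determinant whose rows are the values of $(g,P_0,\dots,P_m)$ at $0,1,\dots,m,k$. For $g\in\mathcal P_k$, expansion along the last row shows that $\mathrm{Det}(g)=0$ if and only if $g\in S$.

Let $\Lambda\in\mathfrak h^*$, with $N\geq m$ an integer. Say that $g:\{0,\dots,N\}\to R$ *fits at $\Lambda$* if $\mathrm{Det}(g)$ vanishes at $(k,\Lambda)$ for $0\le k\le N$. Such functions form an $R$-module that is closed under division by nonzero scalars. It contains the specialisations of all elements of $S\cap\mathcal P_k$.

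Conversely, if $g\in\mathcal P_k$ fits at a dense set of $\Lambda$, then $g\in S$. Indeed, each $h$-coefficient of $\mathrm{Det}(g)$ has bounded degree in $k$, and removing the $\Lambda$ with bounded $N$ preserves density. Below we freely discard highest weights lying on a hypersurface.

Take an $i$-test module with highest weight vector $v$ of weight $\lambda$, and decompose its layers into strings. Then $V_0=W(\lambda)$. The *diagonal* of a weight-zero operator on a string is the function assigning to $k$ the coefficient of $w_k$ in the image of $w_k$.

The operator $F_j$ commutes with $E$, and $E_j$ commutes with $F$. Apply Lemma 2 to their components between strings. It shows that the diagonal of $E_jF_j$ is an $R$-combination of the $P_p$, and therefore fits. It also shows that the diagonal of $F_jE_j$ is an $R$-combination of the $Q_p$.

(i) On $V_0$ we have $E_jF_j=\xi_{j,0}$. So $\xi_{j,0}(\nu)$ fits at a dense set of weights.

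(ii) Modulo $h$,
$$\xi_{j,0}(\nu)\equiv\Lambda(H_j)+m'k=\sum_pc_p(\Lambda)P_p^0.$$
Each $c_p\in\mathbb F$ is nonzero, because $\Lambda(H_j)$ and $N$ are independent variables and all coefficients of $1$ are nonzero.

Fix $p$ and take $\lambda$ with $c_p(\lambda)\ne0$. Some string $W(\Lambda')\subset V_1$, with $\Lambda'=\lambda-\alpha_j-p\alpha$, must contribute to $E_jF_j|_{V_0}$ with a constant $c\ne0$ in Lemma 2. Since $V_0$ is a single string, the diagonal of $F_jE_j$ on $W(\Lambda')$ is $cQ_p$.

On $V_1$ we have $E_jF_j=\xi_{j,0}+F_jE_j\xi_{j,1}$. By (i), $\xi_{j,1}(\nu)Q_p$ fits at $\Lambda'$. These $\Lambda'$ are dense, so $\xi_{j,1}(\nu)T\subset S$. Both sides reduce to $\Pi$, and Nakayama's lemma gives equality.

(iii) Suppose $a\ge2$ is minimal with $\xi_{j,a}\ne0$. On $V_a$,
$$E_jF_j=\xi_{j,0}+F_jE_j\xi_{j,1}+F_j^aE_j^a\xi_{j,a}.$$
Take $\lambda(H_j)\notin\{0,\dots,a-1\}$, so that $E_j^aF_j^av\not\equiv0\bmod h$. Then $F_j^av$ generates the string $W(\lambda-a\alpha_j)$ of $V_a$. By Lemma 2 with $\beta=a\alpha_j$, the diagonal of $F_j^aE_j^a$ on this string is $cQ_0^{a\alpha_j}$ with $c\ne0$.

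Using (i), (ii) and density, we obtain $\xi_{j,a}(\nu)Q_0^{a\alpha_j}\in S$. Its lowest $h$-coefficient has degree at least $am>m$ in $k$. This contradicts $(*)$. ∎

## 5. Solving the constraints

### 5.1. Reduction to commutator relations

Every vertex has a neighbour, so $\xi_{i,a}=0$ for all $i$ and all $a\ge2$. Since $\nabla_i$ is surjective on polynomials, we can choose $\gamma_i\in h\mathcal P$ and $\phi_i\in H_i+h\mathcal P$ with
$$\xi_{i,1}=e^{-\nabla_i^2\gamma_i},\qquad \xi_{i,0}(\nu)=e^{\gamma_i(\nu)-\gamma_i(\nu-\alpha_i)}\phi_i(\nu).$$
Regard $\phi=\phi_i\in B[H][[h]]$ as a function of $H$. The solution of (6) is
$$\psi_i(k,\Lambda)=e^{\gamma_i(\nu+\alpha)-\gamma_i(\nu)}\,\hat\psi(k,\Lambda),\qquad \hat\psi(k,\Lambda)=\sum_{l=0}^{k-1}\phi(N-2l).\tag{10}$$
Here $\hat\psi$ belongs to the relation $[E,F]=\phi$, of the type studied by Smith [S].

Normalisation says that $\phi(N)+\phi(N-2)+\dots+\phi(-N)=0$ for all $N\in\mathbb N$. Hence $\phi$ is odd in $H$. Adding $\frac12H\log\phi(1)$ to $\gamma_i$, we arrange that $\phi(1)=1$. Do this for every $i$.

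Define $\hat G,\hat P_p,\hat Q_p,\hat S,\hat T$ from $\hat\psi$ as before. Then $G=e^{\gamma_i(\Lambda)-\gamma_i(\nu)}\hat G$, so (7) gives
$$S=e^{\gamma_i(\nu-\alpha_j)-\gamma_i(\nu)}\hat S,\qquad T=e^{\gamma_i(\nu)-\gamma_i(\nu+\alpha_j)}\hat T.$$
With $\delta=\gamma_i+\gamma_j$, Proposition 4 becomes
$$y(\nu):=e^{\delta(\nu)-\delta(\nu-\alpha_j)}\phi_j(\nu)\in\hat S,\tag{11}$$
$$\kappa\,\hat T=\hat S\quad\text{if }m\ge1,\qquad\text{where }\kappa=e^{-(\nabla_j^2\delta)(\nu)}.\tag{12}$$

### 5.2. The quantum case

For $t\in h\mathbb F[[h]]$, let $S_t$ be the $\mathbb F[[h]]$-span of the elements
$$[k]_t^{\,l}\cosh(k\sqrt t)^{m-l},\qquad 0\le l\le m.$$
They reduce to the $k^l$, so $(*)$ also holds for $S_t$.

Suppose $\phi=[H]_t$, where $t\in h\mathcal P$ is invariant under $\alpha_i$ and $\alpha_j$. Then $\hat\psi=[k]_t[N-k+1]_t$. Up to a unit independent of $k$,
$$\hat P_p=\prod_{l=0}^{p-1}[k-l]_t\prod_{l=1}^{m-p}[N-k+l]_t.$$
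Indeed, both sides have the same reduction and the same ratio between their values at $k$ and $k-1$. By the addition formula for $\sinh$, all $\hat P_p$ and $\hat Q_p$ lie in $S_t$. Nakayama's lemma gives $\hat S=\hat T=S_t$.

We also need the following fact.

$(**)$ *If $\kappa\in\mathbb F[k][[h]]$ and $\kappa S_t\subset S_t$ modulo $h^r$, then $\kappa$ is independent of $k$ modulo $h^r$.*

Otherwise, multiplying $\kappa-\kappa|_{k=0}$ by $[k]_t^m$ would contradict $(*)$.

### 5.3. Only $q$-numbers occur

**Proposition 5.** *If $m\ge1$, then $\phi_i=[H_i]_t$ for some $t\in h\mathcal P$ invariant under $\alpha_i$ and $\alpha_j$.*

*Proof.* We construct $t$ order by order, starting with $r=1$ and $t=0$. Suppose that $t$ is invariant under both roots and
$$\phi\equiv[H]_t+h^rg(H)\pmod{h^{r+1}},\qquad g\in B[H].$$
If $g=0$, pass to the next order. Otherwise $g$ is odd and $g(1)=0$, so its degree $d$ is odd and at least $3$.

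We will show that $d=3$ and that the leading coefficient $g_d\in B$ is $\alpha_j$-invariant. Then $g=g_3(H^3-H)$, and replacing $t$ by $t+6h^rg_3$ completes the induction.

**The perturbation of $\hat G$.** Choose an even $\Phi\in B[x]$ with $\Phi(x+1)-\Phi(x-1)=g(x)$. We have $4k(N-k+1)=z^2-(\mu+1)^2$. So modulo $h^{r+1}$,
$$\frac{\hat\psi}{[k]_t[N-k+1]_t}\equiv1+4h^r\,\frac{\Phi(z)-\Phi(\mu+1)}{z^2-(\mu+1)^2}=1+h^r\sum_{l=0}^{(d-1)/2}z^{2l}u_l(\mu+1).$$
Here $u_l\in B[x]$ is even, of degree $d-1-2l$, with leading coefficient $2g_d/(d+1)$.

Let $\Gamma_l\in B[x]$ be the odd polynomial with $\Gamma_l(x-1)-\Gamma_l(x+1)=u_l(x)$. It has degree $d-2l$, and its leading coefficient is a nonzero rational multiple of $g_d$. Regard $\Gamma_l(H)$ as a function on $\mathfrak h^*$. Modulo $h^{r+1}$, the function $\hat G$ is its analogue for $[H]_t$ multiplied by
$$1+h^r\sum_lz^{2l}\bigl(\Gamma_l(\nu)-\Gamma_l(\Lambda)\bigr).$$

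**The perturbations of $\hat S$ and $\hat T$.** Substitute this in (7), discard unit factors independent of $k$, and use (9). Modulo $h^{r+1}$ we obtain
$$\hat S=\{w+h^r\sigma_S(\bar w):w\in S_t\},\qquad \hat T=\{w+h^r\sigma_T(\bar w):w\in S_t\}.$$
Here $\bar w\in\Pi$ is the reduction of $w$, and
$$\sigma_S(v)=\sum_l\bigl(z^{2l}\Gamma_l(\nu)v-\Gamma_l(\nu-\alpha_j)D_+^lv\bigr),$$
$$\sigma_T(v)=\sum_l\bigl(\Gamma_l(\nu+\alpha_j)D_-^lv-z^{2l}\Gamma_l(\nu)v\bigr).$$

By (12) and $(**)$, after dividing $\kappa$ by $\kappa|_{k=0}$ we have $\kappa\equiv1+h^r\kappa_r$ with $\kappa_r\in\mathbb F[\mu]$. Then (12) and $(*)$ give $\kappa_rv+\sigma_T(v)-\sigma_S(v)\in\Pi$ for all $v\in\Pi$. In other words, there is $\rho\in\mathbb F[\mu]$ such that
$$\Theta(v):=\rho v+\sum_{l\ge1}\bigl(\Gamma_l(\nu-\alpha_j)D_+^lv+\Gamma_l(\nu+\alpha_j)D_-^lv\bigr)\in\Pi\qquad(v\in\Pi).$$

**The degree computation.** The polynomial
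$$\Omega=\Theta(\mu^m)-\mu\,\Theta(\mu^{m-1})$$
has degree at most $m+1$ in $\mu$. The term with $\rho$ cancels. Since $D_\pm$ preserve $\Pi$, the terms with $l\ge2$ have degree at most $(d-4)+(m+1)=m+d-3$.

For $l=1$ we use
$$D_\pm(\mu^m)-\mu D_\pm(\mu^{m-1})=\pm2\bigl(z^2-(\mu\pm1)^2\bigr)(\mu\pm2)^{m-1}.$$
Let $c\in B$ be the leading coefficient of $\Gamma_1$, and put $c_\pm=c(\Lambda\mp\alpha_j)$. Since $\Gamma_1$ is odd,
$$\Gamma_1(\nu\mp\alpha_j)=c_\pm(\mu\pm m)^{d-2}+(\text{degree}\le d-4).$$
Using $m(d-2)+2+2(m-1)=md$, we find
$$\Omega=2(c_--c_+)\,\mu^{m+d-1}-2md\,(c_++c_-)\,\mu^{m+d-2}+(\text{degree}\le m+d-3).$$

Since $d\ge3$, the first coefficient vanishes. So $c$, and hence $g_d$, is $\alpha_j$-invariant. The second coefficient is then $-4mdc\ne0$. Therefore $m+d-2\le m+1$, and $d=3$. ∎

Thus $\phi_i=[H_i]_{t_i}$ for every $i$. The value $\phi_i(2)=2\cosh\sqrt{t_i}$ determines $t_i$. So $t_i$ is invariant under $\alpha_i$ and under $\alpha_j$ for every neighbour $j$ of $i$.

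### 5.4. Compatibility between vertices

**Non-adjacent vertices.** If $m=0$, then $\hat S$ is spanned by $\hat G(k,\Lambda)/\hat G(k,\Lambda-\alpha_j)$. So (11) gives
$$\frac{y(\nu)}{y(\nu+\alpha)}=\frac{\hat\psi(k,\Lambda)}{\hat\psi(k,\Lambda-\alpha_j)}.$$
The left side is invariant under $(k,\Lambda)\mapsto(k+1,\Lambda+\alpha)$. Suppose $t_i(\Lambda)-t_i(\Lambda-\alpha_j)$ has a lowest term $h^r\epsilon\neq0$, with $\epsilon\in B$. Then the right side is
$$1+\tfrac16h^r\epsilon\,\bigl(k^2+(N-k+1)^2-2\bigr)+O(h^{r+1}),$$
which is not invariant. Hence $t_i$ is $\alpha_j$-invariant. We conclude that every $t_i$ lies in $h\mathcal Z$.

The right side is now $1$, so $y$ is $\alpha_i$-invariant. So is $\phi_j=[H_j]_{t_j}$. It follows that $\nabla_i\nabla_j\delta=0$, which is (5) for this pair.

**Adjacent vertices.** Now $\hat S=\hat T=S_{t_i}$. By (12) and $(**)$, $\nabla_i\nabla_j^2\delta=0$. Exchanging $i$ and $j$ gives $\nabla_j\nabla_i^2\delta=0$. So $\theta=\nabla_i\nabla_j\delta$ is invariant under both roots, and (11) becomes
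$$y_0:=e^{-k\theta}\,[\Lambda(H_j)+m'k]_{t_j}\in S_{t_i}.$$
Every element of $S_{t_i}$ is killed by $\chi(\partial_k)$, where
$$\chi(X)=\prod_{p=0}^m\bigl(X-(m-2p)\sqrt{t_i}\bigr)\in\mathbb F[[h]][X].$$
The function $y_0$ is also killed by $(\partial_k+\theta)^2-m'^2t_j$. The functions $y_0$ and $\partial_ky_0$ are linearly independent modulo $h$. Division with remainder therefore shows that $(X+\theta)^2-m'^2t_j$ divides $\chi(X)$.

If $t_i=0$, this gives $\theta=t_j=0$. Otherwise $\chi$ has simple roots. Comparing roots gives $p\ne p'$ in $\{0,\dots,m\}$ with
$$m'^2t_j=l^2t_i,\qquad l=|p-p'|,\qquad \theta=(p+p'-m)\sqrt{t_i}.$$
Symmetrically, $m^2t_i=l'^2t_j$ with $1\le l'\le m'$. Hence $ll'=mm'$, which forces $l=m$ and $\{p,p'\}=\{0,m\}$. Thus $m^2t_i=m'^2t_j$ and $\theta=0$.

We have proved the following.

**Proposition 6.** *Every testable datum has the form (4)–(5), with all $b_i=0$.*

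## 6. Proof of Theorem B

Necessity follows from Propositions 3 and 6. For existence and uniqueness, take a datum of the form (4)–(5). After a shift we may assume that all $b_i=0$.

### 6.1. Flatness of $U_{\mathbf t}$

We show that $U_{\mathbf t}$ is a formal deformation of $U(\mathfrak g)$, and that it acts on a deformation of $L(\lambda)$ for every dominant integral $\lambda$. This is standard apart from the choice of parameters.

If $\mathbf t=0$, use $U(\mathfrak g)[[h]]$ and $L(\lambda)\otimes R$. Otherwise, (5) and connectedness give $t_i=d_i^2t$, with $t\in h\mathcal Z$ and positive integers $d_i$ satisfying $d_ia_{ij}=d_ja_{ji}$. We use two known results for symmetrisable $C$ and dominant integral $\lambda$.

- $L(\lambda)$ is the quotient of the Verma module by the submodule generated by the vectors $f_i^{\lambda(H_i)+1}v$ [K, Theorem 9.11 and Corollary 10.4].
- The simple $U_q(\mathfrak g)$-module of highest weight $\lambda$ over $\mathbb Q(q)$ has the same weight multiplicities as $L(\lambda)$ [L1], [L2, §33.1].

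The first implies that the $L(\lambda)$ together are faithful for $U(\mathfrak g)$. To see this, write $0\ne u=\sum_{\mathbf e}y_{\mathbf e}\mathbf e$, with $y_{\mathbf e}\in U(\mathfrak n_-\oplus\mathfrak h)$ and $\mathbf e$ running over a basis of words for $U(\mathfrak n_+)$. Choose a shortest $\mathbf e_0$ with $y_{\mathbf e_0}\ne0$.

When all $\lambda(H_i)$ are large, $L(\lambda)$ agrees with the Verma module to any prescribed depth. By irreducibility there is then a weight vector $w$ with $\mathbf e_0w=v$ that is killed by all other basis words of at least the same length. So $uw=y_{\mathbf e_0}v$, which is nonzero for suitable $\lambda$.

Next let $\tau$ be an indeterminate. Consider the free $\mathbb Q[[\tau]]$-module on words in the $F_i$ applied to a vector $v$. The rules
$$E_iv=0,\qquad H_iv=\lambda(H_i)v,\qquad [E_i,F_j]=\delta_{ij}[H_i]_{d_i^2\tau},$$
together with the weight relations, define an action on it. Divide by the submodule of vectors whose images under all words in the $E_i$ have zero $v$-component.

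The quotient has finitely generated torsion-free weight spaces, which are therefore free. After extending scalars to $\mathbb Q((\sqrt\tau))$, it is the simple quantum module with $q=e^{\sqrt\tau}$. So it satisfies the quantum Serre relations and has the multiplicities of $L(\lambda)$.

Specialise $\tau\mapsto t(\lambda)\in hR$ and let $\mathfrak h$ act by weights. The reduction modulo $h$ surjects onto $L(\lambda)$, and hence equals it. Since $t$ is constant on the weights of this module, $U_{\mathbf t}$ acts on its completion.

Finally, $U_{\mathbf t}/hU_{\mathbf t}=U(\mathfrak g)$. Lifting a basis gives an $R$-linear surjection $U(\mathfrak g)[[h]]\to U_{\mathbf t}$. If a nonzero element of the source acted by zero on all the modules just constructed, its lowest coefficient would kill every $L(\lambda)$. This is impossible. So the surjection is bijective, and these modules together are faithful for $U_{\mathbf t}$.

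### 6.2. Changing generators

For $i\ne j$ put $\omega_{ij}=\nabla_i\nabla_j\gamma_i$. By (5), $\omega_{ji}=-\omega_{ij}$. For distinct $i,j,l$ and $\Delta=\nabla_i\nabla_j\nabla_l$, (5) also gives
$$\Delta\gamma_i=-\Delta\gamma_j=\Delta\gamma_l=-\Delta\gamma_i.$$
So $\omega_{ij}$ is $\alpha_l$-invariant for all $l\ne i,j$.

Order $I$. The roots are linearly independent, so for $i<j$ we can solve $\nabla_j\eta_{ij}=\omega_{ij}$ with $\eta_{ij}\in h\mathcal P$ having the same invariance. Put $\eta_i=\sum_{j>i}\eta_{ij}$ and $\varepsilon_i=\nabla_i\gamma_i-\eta_i$. Then $\nabla_j\eta_i-\nabla_i\eta_j=\omega_{ij}$, that is,
$$\nabla_j\varepsilon_i+\nabla_i\eta_j=0\qquad(i\ne j).\tag{13}$$

Writing $\nu$ for the argument of functions in $\mathcal P$, consider the substitution
$$E_i=\tilde E_i\,e^{\varepsilon_i(\nu+\alpha_i/2)},\qquad F_i=\tilde F_i\,e^{\eta_i(\nu-\alpha_i/2)}.\tag{14}$$
For $i\ne j$, move the exponentials to the right in $F_jE_i$ and in $E_iF_j$. The two exponents differ by the left side of (13) evaluated at $\nu+(\alpha_i-\alpha_j)/2$, which is zero. So $[E_i,F_j]=0$ is equivalent to $[\tilde E_i,\tilde F_j]=0$. Similarly,
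$$E_iF_i-F_iE_i\,e^{-\nabla_i^2\gamma_i}=[\tilde E_i,\tilde F_i]\,e^{\gamma_i(\nu)-\gamma_i(\nu-\alpha_i)}.$$
So (2) is equivalent to $[\tilde E_i,\tilde F_i]=[H_i]_{t_i}$.

Taking $\tilde E_i,\tilde F_i$ to be the generators of $U_{\mathbf t}$ proves existence.

### 6.3. Uniqueness

Let $A$ be any Chevalley deformation with this datum, and define $\tilde E_i,\tilde F_i\in A$ by (14). We have
$$[\tilde E_i,\tilde F_i^n]=[n]_{t_i}\tilde F_i^{n-1}[H_i-n+1]_{t_i}.$$
With $m=-a_{ij}$ and all brackets taken at $t_i$, it follows that
$$[\tilde E_i,\Sigma_{ij}(\tilde F)]=\sum_{l=0}^m(-1)^l\left(\begin{bmatrix}m+1\\ l\end{bmatrix}[m+1-l]-\begin{bmatrix}m+1\\ l+1\end{bmatrix}[l+1]\right)\tilde F_i^{m-l}\tilde F_j\tilde F_i^l\,[H_i-l]=0.$$

Suppose $\Sigma_{ij}(\tilde F)\ne0$. Its lowest $h$-coefficient is then a nonzero element of $U(\mathfrak g)$ of $H_i$-weight $-m-2$ that is killed by $\operatorname{ad}e_i$. This is impossible, because $U(\mathfrak g)$ is a sum of finite-dimensional modules for the $i$-th $\mathfrak{sl}_2$. Symmetrically, $\Sigma_{ij}(\tilde E)=0$.

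We obtain a homomorphism $U_{\mathbf t}\to A$ between topologically free algebras that is the identity modulo $h$. It is therefore an isomorphism. The shift and the substitution depend only on the datum, so Theorem B follows. ∎

## 7. Proof of Theorem A

The defining relation of $U_h(\psi_i)$ holds on Bouayad's deformed Verma modules. Hence the solution of (6) for $\xi^\psi$ is $\psi_i^k(\Lambda(H_i))$. In particular, $\xi^\psi$ is normalised.

Clearly (a) implies (b). Condition (b) makes $\xi^\psi$ testable by definition, and (c) does so by Proposition 3.

**Testability implies (d).** In Section 5.1 we may choose $\gamma_i\in hK[H_i][[h]]$. Then $\phi_i\in K[H_i][[h]]$, so $t_i\in hR$.

In the equation $\nabla_i\nabla_j\gamma_i=-\nabla_i\nabla_j\gamma_j$, the left side depends only on $H_i$ and the right side only on $H_j$. So both are constant. Taking $j$ adjacent to $i$ shows that $\gamma_i$ has degree at most two in $H_i$. Up to an irrelevant constant,
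$$\gamma_i=\tfrac14s_iH_i^2+\tfrac12(\log c_i)H_i.\tag{15}$$
Now $\nabla_i\nabla_j\gamma_i=a_{ij}s_i$. So (5) gives the conditions in (d), and (10) gives (3).

**(d) implies (a) and (c).** Define a datum by (4) and (15), with $b_i=0$. It satisfies (5). By (10), its functions $\psi_i$ are the given colourings, so it equals $\xi^\psi$. Sections 6.1 and 6.2 supply the algebra and the modules.

**Condition (e).** The relations (2) hold in $U_h(\mathfrak g,\psi)$ by definition, so (e) implies (c).

Conversely, assume (d), with $C$ symmetrisable. On any $\psi$-deformation $V$ of $L(\lambda)$, define $\tilde E_i,\tilde F_i$ by (14). Suppose $\Sigma_{ij}(\tilde F)$ acts nontrivially. By Section 6.3, its lowest coefficient commutes with $e_i$ and has negative $H_i$-weight. It restricts to a nonzero map between two finite-dimensional $\mathfrak{sl}_2$-modules of the form $\bigoplus_lL(\lambda)_{\nu+l\alpha_i}$, which is impossible. The same argument applies to $\Sigma_{ij}(\tilde E)$.

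Hence the action of $\mathcal U[[h]]$ on every completed $\psi$-deformation factors through its quotient $U_{\mathbf t}$, via (14). By Section 6.1 these modules together are faithful for $U_{\mathbf t}$. Therefore $U_h(\mathfrak g,\psi)\cong U_{\mathbf t}$, which proves (e). ∎

## 8. An example and a remark

**A six-dimensional obstruction.** Let $\mathfrak g=\mathfrak{sl}_3$, and suppose $L(2\omega_1)$ has a $\psi$-deformation with highest weight vector $v$. Its weight spaces have rank one, so $F_2F_1^2v=c\,F_1F_2F_1v$ for some $c\in R$. Applying $E_1$ and $E_2$ gives
$$\psi_1^2(2)=c\,\psi_1^1(1),\qquad \psi_2^1(2)=c\,\psi_2^1(1).$$
Place at both vertices the regular colouring
$$\psi^k(n)=k(n-k+1)\bigl(1+h(n-2k+1)\bigr).$$
The equations become $c=2(1-h)$ and $c=2(1+h)$. So this representation does not deform.

**The role of $[E_i,F_j]=0$.** By [B1], for regular $\psi_i$ there is an isomorphism $U_h(\psi_i)\cong U(\mathfrak{sl}_2)[[h]]$ fixing $H$ and $F$. If the last relation in (1) is dropped, every family of regular colourings can therefore be realised inside $U(\mathfrak g)[[h]]$. That relation cannot be omitted from Theorems A and B.
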